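\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}

\title{Bipartite Diophantine tuples and a determinant of $k$-th roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11D72, 11C20, 11B30}
\keywords{Diophantine tuples, determinant method, gap principle}

\begin{document}

\begin{abstract}
Let $k\geq 3$ and $n\neq 0$ be integers, and let $A,B$ be sets of positive integers with $AB+n\subset\{x^k:x\in\N\}$. Yip proved that $\min\{|A|,|B|\}\leq(\frac{4\phi(k)}{k-2}+o(1))\log|n|$, using Evertse's theorem on Thue inequalities, Stepanov's method, and the larger sieve. We give a short proof, which needs only calculus, linear algebra, and Chebyshev's bound for $\lcm(1,\ldots,m)$, of the stronger estimate $\min\{|A|,|B|\}\leq\frac{8}{k}\log|n|+O(1)$, with an absolute implied constant. The main observation is that the determinant of the $k$-th roots of the numbers $ab+n$ is a nonzero integer. We also recover, without a sieve, Yip's bound $(\log|n|)^{o(1)}$ under the Paley graph conjecture.
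\end{abstract}

\maketitle

\section{Introduction}
In this paper $\N=\{1,2,\ldots\}$, and $k$ and $n$ always stand for integers with $k\geq 3$ and $n\neq 0$.

Hajdu and S\'ark\"ozy \cite{HS18} proved that no infinite subset of $\{x^k+1:x\in\N\}$ factors as a product set $AB$ with $|A|,|B|\geq 2$. In search of a quantitative version, Yip \cite{Y25} made the following definition. Two sets $A,B\subset\N$, each with at least two elements, form a \emph{bipartite Diophantine tuple with property $BD_k(n)$} if $ab+n$ is the $k$-th power of a positive integer whenever $a\in A$ and $b\in B$. The problem is to bound
$$
BM_k(n)=\sup\{\min\{|A|,|B|\}: (A,B)\text{ has property }BD_k(n)\}.
$$
This contains an older problem. Let $M_k(n)$ be the largest size of a \emph{Diophantine tuple with property $D_k(n)$}, meaning a subset of $\N$ in which $ab+n$ is such a power for all distinct elements $a,b$. Cutting a tuple in half shows that $M_k(n)\leq 2BM_k(n)+O(1)$.

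Bugeaud and Dujella \cite{BD03} bounded $BM_k(1)$ by an absolute constant, following work of Gyarmati \cite{G01}. Logarithmic bounds for $M_k(n)$ were obtained by Dixit, Kim, and Murty \cite{DKM22}, and by Kim, Yip, and Yoo \cite{KYY}. The main theorem of Yip \cite[Theorem 2.2]{Y25} states that, for fixed $k$ and $|n|\to\infty$,
\begin{equation}\label{eq:Yip}
BM_k(n)\leq\bigg(\frac{4\phi(k)}{k-2}+o(1)\bigg)\log|n|,
\end{equation}
and that the Paley graph conjecture improves the right-hand side to $(\log|n|)^{o(1)}$.

The proof in \cite{Y25} treats three ranges. Large elements are handled by a gap principle and a theorem of Evertse \cite{E83} on Thue inequalities, with separate computations for $k=3$, $k=4$, $k=5$, and $k\geq 6$. A second gap argument removes the elements of intermediate size. Small elements are counted by Gallagher's larger sieve \cite{G71}, whose inputs are the prime number theorem for arithmetic progressions and a finite field estimate proved by Stepanov's method in \cite{KYY}. We know of no other proof. The later papers of Croot and Yip \cite{CY25} and of Tsang and Yip \cite{TY25} build on this one, and logarithmic bounds are still the best recorded in \cite{TY26}, even for $M_k(n)$. Our purpose is to give a direct proof that uses none of these tools.

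\textbf{Notation.} Constants implied by $O$ and $\ll$ are absolute, except for any dependence shown by subscripts. We write $\phi$ for Euler's function and $\F_p$ for the field of residues modulo a prime $p$.

\textbf{Structure of the paper.} Section~\ref{sec:results} contains the statement of our theorem and the sources of the ideas. Section~\ref{sec:prelim} develops the tools, and Section~\ref{sec:proof} deduces the theorem from them.

\section{New results}\label{sec:results}

\begin{thm}\label{thm:main}
Let $k\geq 3$ and $n\neq 0$.
\begin{enumerate}
\item We have $BM_k(n)\leq\frac{8}{k}\log|n|+O(1)$, where the implied constant is absolute.
\item If the Paley graph conjecture holds, then $BM_k(n)\leq(\log|n|)^{o(1)}$ for fixed $k$ and $|n|\to\infty$.
\end{enumerate}
\end{thm}

Since $\phi(k)\geq 2$, we have $\frac{8}{k}<\frac{4\phi(k)}{k-2}$ for every $k\geq 3$. Thus Theorem~\ref{thm:main} contains both parts of \cite[Theorem 2.2]{Y25}, and part (1) is moreover uniform in $k$. We do not compute the additive constant, and we do not revisit the numerical bounds or the bounds on $|A||B|$ in \cite{Y25}.

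The following immediate consequence improves the constant $\frac{\phi(k)}{k-2}$ of \cite[Theorem 2.7]{Y25} whenever $\phi(k)\geq 16$.

\begin{cor}
For all $k\geq 3$ and $n\neq 0$, we have $M_k(n)\leq\frac{16}{k}\log|n|+O(1)$.
\end{cor}

The proof rests on the integer $\det\big((a_ib_j+n)^{1/k}\big)$. By Rolle's theorem it is never zero, and by the binomial series it is small when the matrix $(a_ib_j+n)$ is close to a matrix of rank one. The resulting inequality, Lemma~\ref{lem:det}, replaces the sieve, the finite field estimate, and both gap arguments. A short computation with one integral, Lemma~\ref{lem:antigap}, replaces Evertse's theorem. The only number-theoretic result that we quote for part (1) is Chebyshev's bound $\lcm(1,\ldots,m)=e^{O(m)}$. For part (2) we also quote the prime number theorem for arithmetic progressions.

Several of the ideas are borrowed. The separation of large and small elements follows \cite{D02,Y25}. The gap principles of \cite{G01} and \cite[Lemma 3.6]{Y25} amount to an estimate for the $2\times 2$ case of our determinant. Our upper bound for it is of the kind used by Bombieri and Pila \cite{BP89} and by Laurent \cite{L94}, and the nonvanishing argument is classical in the theory of total positivity \cite{K68}. Lemma~\ref{lem:antigap} is a crude form of the hypergeometric method of Thue and Siegel (see Baker \cite{B64}), which also underlies Evertse's theorem. Its analogues for squares, \cite[Lemma 2]{D02} and \cite[Proposition 3.1]{TY25}, start from the same type of rational approximation. The link with the Paley graph conjecture is due to G\"ulo\u{g}lu and Murty \cite{GM20}, and we pass from products to sums as in \cite[Corollary 3.4]{Y25}. What appears to be new is the use of large determinants of $k$-th roots in this problem, together with the median argument of Proposition~\ref{prop:small}, which makes them applicable to small elements.

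\section{Preliminaries}\label{sec:prelim}

\subsection{A determinant of $k$-th roots}

\begin{lem}\label{lem:nonzero}
Let $\lambda$ be a real number that is not an integer. Let $a_1,\ldots,a_m$ be distinct real numbers, and let $b_1,\ldots,b_m$ be distinct real numbers, with $a_ib_j+n>0$ for all $i,j$. Then the matrix $\big((a_ib_j+n)^\lambda\big)$ is nonsingular.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Suppose that $\sum_{i=1}^m\gamma_i(a_it+n)^\lambda$ vanishes at $t=b_1,\ldots,b_m$. Each $a_it+n$ is positive on the interval spanned by these points. Dividing the sum by $(a_mt+n)^\lambda$ and differentiating gives
$$
\lambda n(a_mt+n)^{-\lambda-1}\sum_{i=1}^{m-1}\gamma_i(a_i-a_m)(a_it+n)^{\lambda-1},
$$
which has $m-1$ distinct zeros in that interval by Rolle's theorem. The induction hypothesis, with exponent $\lambda-1$, yields $\gamma_1=\cdots=\gamma_{m-1}=0$. Hence $\gamma_m=0$ as well.
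\end{proof}

\begin{lem}\label{lem:det}
Let $(\{a_1,\ldots,a_m\},\{b_1,\ldots,b_m\})$ be a pair of $m$-element sets with property $BD_k(n)$. Suppose that, for all $i,j$,
$$
a_ib_j+n=u_iv_j(1+w_{ij}),\qquad w_{ij}=h+s_it_j,
$$
where $u_i,v_j$ are positive and $h,s_i,t_j$ are real. If $u_iv_j\leq U$ and $|w_{ij}|\leq\rho$ for all $i,j$, where $0<\rho<1$, then
$$
\rho^{-(m-1)/2}\leq 2m\,U^{1/k}.
$$
\end{lem}
\begin{proof}
Expand each row by the binomial series to obtain
$$
D:=\det\big((1+w_{ij})^{1/k}\big)=\sum_{d_1,\ldots,d_m\geq 0}\binom{1/k}{d_1}\cdots\binom{1/k}{d_m}\det\big(w_{ij}^{d_i}\big).
$$
If $\det(w_{ij}^{d_i})\neq 0$, then the $m$ polynomials $(h+s_it)^{d_i}$ in $t$ are linearly independent. For each $\ell$, at most $\ell$ of the $d_i$ are then less than $\ell$, so $\sum d_i\geq 0+1+\cdots+(m-1)$. Every determinant in the sum is therefore at most $m!\,\rho^{m(m-1)/2}$ in absolute value. Also $\sum_{d\geq 0}\big|\binom{1/k}{d}\big|=2$, as we see by letting $z\to 1$ in $(1-z)^{1/k}=1-\sum_{d\geq 1}\big|\binom{1/k}{d}\big|z^d$. Hence $|D|\leq(2m)^m\rho^{m(m-1)/2}$.

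The numbers $(a_ib_j+n)^{1/k}$ are integers, so Lemma~\ref{lem:nonzero} gives
$$
1\leq\big|\det\big((a_ib_j+n)^{1/k}\big)\big|=|D|\prod_{i=1}^m(u_iv_i)^{1/k}\leq\big(2m\,U^{1/k}\rho^{(m-1)/2}\big)^m,
$$
and the lemma follows.
\end{proof}

\subsection{A gap principle and an anti-gap principle}
Our first application of Lemma~\ref{lem:det} shows that products beyond $n^2$ grow rapidly.

\begin{cor}\label{cor:gap}
For each $M\geq 1$ there is $T\in\N$, depending only on $M$, such that the following holds. If $(\{a_0<\cdots<a_T\},\{b_0<\cdots<b_T\})$ has property $BD_k(n)$ and $a_0b_0>n^2$, then $a_Tb_T\geq(a_0b_0)^M$.
\end{cor}
\begin{proof}
Choose $T$ with $2(T+1)\leq 2^{T/4-M}$, and put $c=a_0b_0\geq 2$. Since $a_ib_j+n=a_ib_j(1+\frac{n}{a_ib_j})$, Lemma~\ref{lem:det} applies with $m=T+1$, $U=a_Tb_T$, and $\rho=c^{-1/2}$. It gives $c^{T/4}\leq 2(T+1)a_Tb_T\leq c^{T/4-M}a_Tb_T$.
\end{proof}

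The next lemma limits the growth. It is the only step that would fail for $k=2$.

\begin{lem}\label{lem:antigap}
There is an absolute constant $K\in\N$ such that the following holds. If $(\{a_1,a_2\},\{b,d\})$ has property $BD_k(n)$, with $a_1<a_2$ and $b\geq(2^k|n|a_2)^K$, then $d<b^K$.
\end{lem}
\begin{proof}
Suppose that there is a counterexample $(k,n,a_1,a_2,b,d)$ for every $K$, and let $K\to\infty$. Then $b\to\infty$, $2^k|n|a_2=b^{o(1)}$, and $b=d^{o(1)}$. We shall construct a nonzero rational number that is smaller than the reciprocal of its denominator.

The function
$$
f(t)=\frac{a_1(a_2t+n)}{a_2(a_1t+n)}=1-\frac{n(a_2-a_1)}{a_2(a_1t+n)}
$$
satisfies $|f(t)-1|=t^{-1+o(1)}$ for $t\in\{b,d\}$. Put
$$
x=f(b),\qquad y=\bigg(\frac{f(b)}{f(d)}\bigg)^{1/k}=\bigg(\frac{(a_2b+n)(a_1d+n)}{(a_1b+n)(a_2d+n)}\bigg)^{1/k}.
$$
Then $x$ is rational with denominator at most $b^{1+o(1)}$. The four factors on the right are $k$-th powers and $k\geq 3$, so $y$ is rational with denominator at most $d^{1/3+o(1)}$. Moreover,
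\begin{equation}\label{eq:close}
|x-1|=b^{-1+o(1)},\qquad |y-x^{1/k}|\leq d^{-1+o(1)}.
\end{equation}
In particular, we may assume that $\frac12\leq x\leq 2$.

Let $m=\big\lfloor\frac{2\log d}{5\log b}\big\rfloor$, so that $b^m=d^{2/5+o(1)}$. As $2^k=b^{o(1)}$, any factor $e^{O(km)}$ is $d^{o(1)}$. Consider the linear polynomial
$$
\Lambda(z)=\sum_{i,j=0}^m(-1)^{i+j}\binom mi\binom mj\frac{x^jz-x^i}{j-i+1/k}.
$$
For some $\xi$ between $1$ and $x$, we have
$$
\Lambda(x^{1/k})=\int_1^x(x-t)^m(t-1)^m\,t^{1/k-m-1}\,\mathrm{d}t=\frac{m!^2}{(2m+1)!}(x-1)^{2m+1}\xi^{1/k-m-1}.
$$
The first equality follows by expanding the two $m$-th powers and integrating termwise. The second follows from the mean value theorem and the beta integral. Thus
$$
|\Lambda(x^{1/k})|=e^{O(m)}|x-1|^{2m+1}=d^{-4/5+o(1)}.
$$
The coefficient of $z$ in $\Lambda$ is at most $k8^m$ in absolute value, so \eqref{eq:close} gives $|\Lambda(y)-\Lambda(x^{1/k})|\leq d^{-1+o(1)}$. Hence, for large $K$,
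$$
0<|\Lambda(y)|\leq d^{-4/5+o(1)}.
$$
On the other hand, by its definition and Chebyshev's bound, $\Lambda(y)$ is a rational number with denominator at most
$$
\lcm(1,\ldots,km+1)\cdot b^{(1+o(1))m}\cdot d^{1/3+o(1)}=d^{11/15+o(1)}.
$$
Since $\frac{11}{15}<\frac45$, this is a contradiction.
\end{proof}

\subsection{The Paley graph conjecture}
We use the conjecture in the same form as \cite[Conjecture 3.3]{Y25}, and only for Theorem~\ref{thm:main}(2).

\begin{conj}\label{conj:Paley}
For each $\epsilon>0$ there are $p_0$ and $\delta>0$ such that
$$
\bigg|\sum_{x\in X,\,y\in Y}\chi(x+y)\bigg|\leq p^{-\delta}|X||Y|
$$
whenever $p>p_0$ is prime, $\chi$ is a nontrivial multiplicative character of $\F_p$, and $X,Y\subset\F_p$ both have more than $p^\epsilon$ elements.
\end{conj}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Removing the large elements}
Deleting a bounded number of elements brings every product down to $n^2$.

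\begin{prop}\label{prop:large}
There is an absolute constant $C\in\N$ such that the following holds. If $r\geq 2$ and $(\{a_1<\cdots<a_{r+C}\},\{b_1<\cdots<b_{r+C}\})$ has property $BD_k(n)$, then $a_rb_r\leq n^2$.
\end{prop}
\begin{proof}
Take $K$ from Lemma~\ref{lem:antigap}, take $T$ from Corollary~\ref{cor:gap} with $M=8K$, and let $C=3T$. Write $c_i=a_ib_i$, and suppose that $c_r>n^2$. Then $c_{i+T}\geq c_i^{8K}$ for $r\leq i\leq r+2T$. Since $c_r+n$ is a $k$-th power greater than $c_1+n\geq 1$, we have $2^k\leq 2c_r\leq c_r^2$, and so $2^k|n|a_2\leq c_r^4$.

After interchanging the two sets if necessary, two of the three indices $r+T$, $r+2T$, $r+3T$, say $i<j$, satisfy $b_i\geq a_i$ and $b_j\geq a_j$. Then
$$
b_i\geq c_i^{1/2}\geq c_r^{4K}\geq(2^k|n|a_2)^K,\qquad b_j\geq c_j^{1/2}\geq c_i^{4K}\geq b_i^K.
$$
This contradicts Lemma~\ref{lem:antigap} for the pair $(\{a_1,a_2\},\{b_i,b_j\})$.
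\end{proof}

\subsection{Counting the small elements}
When $ab$ is not large compared with $|n|$, it is no longer a good approximation to $ab+n$. Instead, we write $ab+n$ as a sum of two nonnegative terms of rank one, and pass to halves of $A$ and $B$ on which the same term is always the larger.

\begin{prop}\label{prop:small}
Let $(A,B)$ have property $BD_k(n)$, with $|A|=|B|=r\geq 3$. If $ab+n\leq N$ for all $a\in A$ and $b\in B$, then $r\leq\frac4k\log N+O(1)$.
\end{prop}
\begin{proof}
Let $a_1=\min A$, and put $s(a)=a-a_1\geq 0$ and $t(b)=b/(a_1b+n)>0$. Note that
$$
ab+n=(a_1b+n)+(a-a_1)b,
$$
and that the ratio of the second term to the first is $s(a)t(b)$. Let $m=\lceil r/2\rceil$, and let $\sigma$ and $\tau$ be the $m$-th smallest values of $s$ on $A$ and of $t$ on $B$, respectively.

If $\sigma\tau\leq 1$, keep $m$ elements of $A$ with $s(a)\leq\sigma$ and $m$ elements of $B$ with $t(b)\leq\tau$, and set $P=a_1b+n$ and $z=s(a)t(b)$. If $\sigma\tau>1$, keep $m$ elements with $s(a)\geq\sigma$ and $m$ elements with $t(b)\geq\tau$, and set $P=(a-a_1)b$ and $z=1/(s(a)t(b))$.

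In both cases, on the elements kept, we have $0<P\leq N$ and $0\leq z\leq 1$, and each of $P$ and $z$ is a function of $a$ times a function of $b$. Since
$$
ab+n=P(1+z)=\frac{3P}{2}\bigg(1+\frac{2z-1}{3}\bigg),
$$
Lemma~\ref{lem:det} applies with $h=-\frac13$, $\rho=\frac13$, and $U=\frac32N$. It gives
\begin{equation}\label{eq:small}
3^{(m-1)/2}\leq 3m\,N^{1/k}.
\end{equation}
As $\log 3>1$, taking logarithms yields $m\leq\frac2k\log N+O(1)$. Finally, $r\leq 2m$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be as in Proposition~\ref{prop:large}. It suffices to bound every integer $r\geq 3$ with $r+C\leq BM_k(n)$. For such an $r$, that proposition provides sets $A=\{a_1<\cdots<a_r\}$ and $B=\{b_1<\cdots<b_r\}$ such that $(A,B)$ has property $BD_k(n)$ and $a_rb_r\leq n^2$.

(1) Proposition~\ref{prop:small} with $N=2n^2$ gives $r\leq\frac8k\log|n|+O(1)$.

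(2) Let $|n|\geq 2$ and $0<\epsilon<\frac12$, and take $p_0$ and $\delta$ from Conjecture~\ref{conj:Paley}. The positive integer
$$
W=|n|\,b_1\cdots b_r\prod_{i<j}(a_j-a_i)(b_j-b_i)
$$
satisfies $\log W\ll r^2\log|n|$. By the prime number theorem for arithmetic progressions, the sum of $\log p$ over the primes $p\leq Q$ with $p\equiv 1\pmod k$ is asymptotic to $Q/\phi(k)$. Hence there is a prime $p\equiv 1\pmod k$ with
$$
p\nmid W,\qquad p>\max\{p_0,2^{1/\delta}\},\qquad p\ll_{k,\epsilon}r^2\log|n|.
$$
Let $\chi$ be a character of $\F_p$ of order $k$. It takes a constant value $\omega\neq 0$ on some $B'\subset B$ with $|B'|\geq r/k$. Let $X$ be the image of $A$ in $\F_p$, and let $Y=\{n/b:b\in B'\}\subset\F_p$. Since $p\nmid W$, we have $|X|=r$ and $|Y|=|B'|$.

For $a\in A$ and $b\in B'$, the value $\chi(a+n/b)=\omega^{-1}\chi(ab+n)$ equals $\omega^{-1}$ unless $a+n/b=0$ in $\F_p$. This happens for at most one $a$ for each $b$. Therefore
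$$
\bigg|\sum_{x\in X,\,y\in Y}\chi(x+y)\bigg|\geq(r-1)|Y|\geq\frac12|X||Y|>p^{-\delta}|X||Y|.
$$
Conjecture~\ref{conj:Paley} now forces $r/k\leq\min\{|X|,|Y|\}\leq p^\epsilon\ll_{k,\epsilon}(r^2\log|n|)^\epsilon$. Thus $r\ll_{k,\epsilon}(\log|n|)^{\epsilon/(1-2\epsilon)}$, and $\epsilon$ may be taken arbitrarily small.
\end{proof}

\begin{rem}
The threshold $n^2$ was chosen for convenience. For any fixed $L>1$, Corollary~\ref{cor:gap} holds with $|n|^L$ in its place and with $T$ also depending on $L$: take $\rho=c^{1/L-1}$ in the proof. Proposition~\ref{prop:large} then gives $a_rb_r\leq|n|^L$. Choosing $1<L<\log 3$ and using \eqref{eq:small} with $N=2|n|^L$ improves Theorem~\ref{thm:main}(1) to $BM_k(n)\leq\frac4k\log|n|+O(1)$.
\end{rem}

\end{document}
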